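# Estimation and Prediction with Generalized Wendland Covariance Functions beyond the Equivalence Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized Wendland (GW) covariance with smoothness $\kappa$ and shape $\mu$ is valid in $\mathbb R^d$ when $\mu\ge\lambda=(d+1)/2+\kappa$. For $d\le3$ and $\mu\ge\lambda+3$, Bevilacqua, Faouzi, Furrer and Porcu proved that the joint maximum likelihood estimator of the microergodic parameter is consistent and asymptotically normal under fixed domain asymptotics. We study the whole range $\mu\ge\lambda$. First, we show that their condition $\mu>\lambda+d/2$ for equivalence of Gaussian measures is necessary when the support is shorter than the domain. Second, for arbitrary sampling locations, we prove strong consistency for every $\mu\ge\lambda$ and asymptotic normality for every $\mu>\lambda$. At $\mu=\lambda$ the normal limit fails for $d=1$, and holds on regular grids for $d=2,3$. If the support is fixed instead of estimated, the exact threshold is $\mu>\lambda+d/4$. Third, we prove their conjecture on kriging with an estimated support.

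## 1. Introduction

Kriging requires a covariance function, whose parameters are usually fitted by maximum likelihood (ML). When observations accumulate in a bounded region, different parameters may induce equivalent Gaussian measures. Only the microergodic parameters can then be estimated consistently (Stein, 1999).

For the Matérn model with known smoothness and $d\le3$, Zhang (2004) identified the microergodic parameter. Du, Zhang and Mandrekar (2009) and Wang and Loh (2011) found the limit law of its ML estimator with the range held fixed. Kaufman and Shaby (2013) used a monotonicity argument to allow an estimated range. In higher dimensions the range is microergodic as well (Anderes, 2010; Bolin and Kirchner, 2023; Pillai, 2026).

Bevilacqua, Faouzi, Furrer and Porcu (2019), BFFP below, developed this theory for the compactly supported GW class, with variance $\sigma^2$, support $\beta$, smoothness $\kappa$ and shape $\mu\ge\lambda$. For $d\le3$ and $\mu>\lambda+d/2$, they showed that equivalence is governed by $\sigma^2/\beta^{1+2\kappa}$, and they obtained the limit law of its estimator for fixed $\beta$. Their theorem on joint estimation relies on monotonicity in $\beta$ and requires $\mu\ge\lambda+3$.

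Bevilacqua et al. (2025) study equivalence and likelihood estimation for hypergeometric covariances. For GW models, their equivalence condition is again $\mu>\lambda+d/2$. Castruccio (2026) characterizes equivalence in every dimension for spectral densities with a power expansion up to relative order $d/2$, which for GW models imposes the same restriction. Simas and Wallin (2026) treat unknown smoothness on regular grids, with the support held fixed. To our knowledge, no fixed domain limit theorem with an estimated support is available for $\mu\le\lambda+d/2$. That range contains the original functions of Wendland (1995), which have $\mu=\lambda$ in odd dimensions and $\mu=\lambda+1/2$ in even dimensions.

In this range, different supports generally give orthogonal measures, so arguments based on equivalence do not apply. We use a trace inequality that is valid for every set of locations. For $d\le3$, the results compare as follows.

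| Property | BFFP | This paper |
|---|---|---|
| Equivalence, with different supports shorter than the domain | $\mu>\lambda+d/2$ suffices | also necessary |
| Normal limit, fixed support | $\mu>\lambda+d/2$ | $\mu>\lambda+d/4$, sharp |
| Strong consistency, estimated support | $\mu\ge\lambda+3$ | $\mu\ge\lambda$ |
| Normal limit, estimated support | $\mu\ge\lambda+3$ | $\mu>\lambda$ |
| The same limit at $\mu=\lambda$ | not treated | false for $d=1$; true on grids for $d=2,3$ |
| Kriging with estimated support | conjectured | proved for $\mu>\lambda$ |

Section 2 presents the models and the trace inequality. Section 3 concerns equivalence, Section 4 ML estimation, Section 5 the case $\mu=\lambda$, and Section 6 prediction. Section 7 states what remains open. Estimates on lattices are proved in the Appendix.

## 2. The Matérn and GW covariance models

Fix $\kappa\ge0$, and put $\nu=\kappa+1/2$, so that $\lambda=\nu+d/2$. Let $Z$ be a zero mean Gaussian field on a bounded set $D\subset\mathbb R^d$. We write $\widehat G(\omega)=\int G(x)e^{-i\omega\cdot x}dx$, $r=|x|$ and $z=|\omega|$. Constants $c,C>0$ never depend on the number or the position of the sampling locations.

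For a weight $w$, let $(\mathsf Kw)(r)=\int_r^\infty(u^2-r^2)^\kappa w(u)\,du$. With $\tau=(\mu,\beta)$, the GW covariance $\varphi_{\mu,\kappa,\beta,\sigma^2}$ equals $mK_\tau$, where
$$K_\tau=\mathsf Kw_\tau,\qquad w_\tau(u)=(1-u/\beta)^{\mu-1}\mathbf 1\{u<\beta\},\qquad m=\frac{\sigma^2\beta^{-(1+2\kappa)}}{\mathrm B(1+2\kappa,\mu)}.$$
For known $\mu$, $m$ is a fixed multiple of the microergodic parameter of BFFP. The substitution $u=r+(\beta-r)t$ gives
$$K_\tau(r)=(\beta-r)_+^q\,g(\tau,r),\qquad r>0,\quad q=\mu+\kappa,\tag{1}$$
with $g$ smooth and positive. Transforming $(u^2-r^2)_+^\kappa$ gives
$$\widehat{\mathsf Kw}(z)=c_1z^{-p}\int_0^\infty u^pJ_p(uz)w(u)\,du,\qquad p=\lambda-\tfrac12,\quad c_1=2^p\pi^{d/2}\Gamma(\kappa+1).\tag{2}$$
For $w=e^{-su}$, this equals $c_0(s^2+z^2)^{-\lambda}$ with $c_0=c_12^p\Gamma(\lambda)/\sqrt\pi$ (Watson, 1944, §13.2). Hence the Matérn covariance with smoothness $\nu$, scale $\alpha$ and variance $\sigma^2$ is $m\,\mathsf K(e^{-u/\alpha})$, with $m=\sigma^2\alpha^{-2\nu}/\Gamma(2\nu)$. Our reference kernel is
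$$M=\mathsf K(e^{-u}),\qquad \widehat M=c_0(1+z^2)^{-\lambda}.$$

Let $J\subset(0,\infty)$ be a compact interval. The parameter set $T$ is either an *interior set*, meaning a compact subset of $(\lambda,\infty)\times(0,\infty)$, or the *boundary set* $\{\lambda\}\times J$. Let $\chi$ be a smooth radial function, equal to one near the origin and supported in $\{r<\min_T\beta\}$.

The first lemma is a uniform and localized version of the known spectral expansion (Chernih and Hubbert, 2014; BFFP, Theorems 1 and 2).

**Lemma 1.** *Uniformly in $\tau\in T$, as $z\to\infty$:*

1. *For every $k$,*
$$\widehat{\chi K_\tau}(z)=c_0z^{-2\lambda}\Big\{\sum_{j<k}\binom{-\lambda}{j}w_\tau^{(2j)}(0)z^{-2j}+O(z^{-2k})\Big\}.$$
*The same holds for Matérn weights, and for the $\beta$-derivatives of $K_\tau$ and $w_\tau$.*
2. *With $b_\mu=2^{1-\lambda}\Gamma(\mu)/\Gamma(\lambda)$,*
$$\widehat K_\tau(z)=c_0z^{-2\lambda}\Big\{1+b_\mu(\beta z)^{\lambda-\mu}\cos\big(\beta z-\tfrac\pi2(\lambda+\mu)\big)+O(z^{-2}+z^{\lambda-\mu-1})\Big\}.$$

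*Proof.* Take a smooth cutoff $\phi$ supported in $[0,\min_T\beta)$, equal to one from $0$ to beyond the support of $\chi$. Then $\chi K_\tau-\mathsf K(\phi w_\tau)$ is smooth and compactly supported, with uniform bounds.

By solving a Vandermonde system, choose $\alpha_1,\dots,\alpha_l$ so that $v=\phi w_\tau-\sum_{s=1}^l\alpha_se^{-su}$ vanishes to order $l$ at zero. Integrate by parts repeatedly in (2), using $(t^{p+1}J_{p+1})'=t^{p+1}J_p$. This bounds $\widehat{\mathsf Kv}$ by any prescribed power of $1/z$, once $l$ is large. Expanding $\sum_s\alpha_s(s^2+z^2)^{-\lambda}$ proves Point 1. The argument applies equally to the other weights listed.

For Point 2, we add the contribution of $(1-\phi)w_\tau$. Hankel's expansion of $J_p(t)$, with leading term $(2/\pi t)^{1/2}\cos(t-\pi\lambda/2)$, reduces it to integrals
$$\int_0^\beta f(u)(\beta-u)^{\mu-1}e^{iuz}du=\Gamma(\mu)f(\beta)z^{-\mu}e^{i(\beta z-\pi\mu/2)}+O(z^{-\mu-1}),$$
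with $f$ smooth and zero near the origin (Erdélyi, 1956, §2.8). The error is locally uniform in $\tau$ and involves finitely many derivatives of $f$. ∎

Let $\mathcal H$ be the Sobolev space $H^{-\lambda}(\mathbb R^d)$, with $\|u\|^2=(2\pi)^{-d}\int|\widehat u|^2\widehat M$. Let $\mathcal H_D$ be the closed span of the point masses $\delta_s$, $s\in D$. Write $\langle u,v\rangle_\tau=\iint K_\tau(x-y)u(dx)v(dy)$. Then
$$c\|u\|^2\le\langle u,u\rangle_\tau\le C\|u\|^2,\qquad u\in\mathcal H_D,\ \tau\in T.\tag{3}$$
Indeed, $\widehat K_\tau$ is a multiple of ${}_1F_2(\lambda;\lambda+\frac\mu2,\lambda+\frac{\mu+1}2;-\beta^2z^2/4)$. This function is strictly positive for $\mu\ge\lambda\ge1$, unless $\mu=\lambda=1$ (Gasper, 1975; Cho and Yun, 2018). Outside that case (3) follows from Lemma 1, since $b_\lambda<1$ for $\lambda>1$.

If $\mu=\lambda=1$, then $\langle u,u\rangle_\tau=\|U-U(\cdot-\beta)\|_{L^2}^2$, where $U$ is the distribution function of $u$. By telescoping, this controls the $L^2$ norm of $U$ on bounded intervals, and hence $\|u\|$.

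For an interior set, put $\gamma=\min(2,\min_T\mu-\lambda)$ and $\eta=\gamma/(2\lambda+\gamma)$. Then
$$|\widehat K_\tau-\widehat M|\le C(1+z)^{-\gamma}\widehat M,\qquad|\widehat K_\tau-\widehat K_{\tau'}|\le C|\tau-\tau'|^{\eta}\widehat M.\tag{4}$$
The first bound comes from Lemma 1. The second follows by combining it with $|\widehat K_\tau-\widehat K_{\tau'}|\le C\|w_\tau-w_{\tau'}\|_{L^1}\le C|\tau-\tau'|$.

Let $S_n\subset D$ be any set of $n$ distinct locations, and let $V\subset\mathcal H$ be the span of their point masses. An even function $G$ defines a symmetric operator $[G]$ on $V$ by
$$\langle[G]u,v\rangle=\iint G(x-y)\,u(dx)\,v(dy).$$
In a suitable orthonormal basis, $[G]=M_n^{-1/2}G_nM_n^{-1/2}$, where $G_n=(G(s-s'))_{s,s'\in S_n}$. Put
$$A_\tau=[K_\tau],\qquad E_\tau=A_\tau-I.$$
By (3), $cI\le A_\tau\le CI$. We denote the operator norm by $\|\cdot\|$, the Frobenius norm by $\|\cdot\|_F$, and the decreasing singular values by $s_j$.

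**Lemma 2.** *If $|\widehat G|\le(1+z)^{-a}\widehat M$ with $a>0$, then $s_j([G])\le Cj^{-a/d}$.*

*Proof.* For distributions supported in $\overline D$, Sobolev norms are equivalent to periodic Sobolev norms on a larger cube. Require the Fourier coefficients of index at most $R\ge1$ to vanish. This gives a subspace of $V$ of codimension at most $CR^d$, on which
$$\|u\|_{H^{-\lambda-a/2}}\le CR^{-a/2}\|u\|.\tag{5}$$
There $|\langle[G]u,u\rangle|\le CR^{-a}\|u\|^2$. Apply the min-max principle to $\pm[G]$. ∎

The next lemma is the main tool. It is a weak form of the screening effect (Stein, 2002; Schäfer, Sullivan and Owhadi, 2021) that needs no assumption on the locations. Put $e_n^2=\sum_{j\le n}j^{-2/d}$, so that $e_n=O(n^{1/6})$ for $d\le3$.

**Lemma 3.** *Let $X=aE_\tau+a'E_{\tau'}$, with $\tau,\tau'\in T$ and $a,a'$ in a bounded set. Then*
$$|\operatorname{tr}X|\le Ce_n(e_n+\|X\|_F).$$

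*Proof.* Write $X=[G]$, with $G=a(K_\tau-M)+a'(K_{\tau'}-M)$. All the weights equal one at zero, so Lemmas 1 and 2 give $s_j([\chi G])\le Cj^{-2/d}$. Hence $|\operatorname{tr}[\chi G]|\le Ce_n^2$ and $\|[\chi G]\|_F\le Ce_n$. It remains to prove $|\operatorname{tr}[F]|\le Ce_n\|[F]\|_F$ for $F=(1-\chi)G$, which vanishes on a ball $\{r<\rho\}$.

Take a finite smooth partition of unity $(\phi_k)$ on $\overline D$, with supports of diameter less than $\rho/2$. Multiplication by $\phi_k$ is bounded on $\mathcal H$ and maps $V$ into itself. Call its restriction $Y_k$, and let $Y_k^*$ be the adjoint in $V$. Then
$$[F]=\sum_{k,l}Y_k^*[F]Y_l.$$
A term vanishes if the supports of $\phi_k$ and $\phi_l$ meet. Otherwise $Y_lY_k=0$, so
$$|\operatorname{tr}(Y_k^*[F]Y_l)|=|\operatorname{tr}([F]Y_l(Y_k^*-Y_k))|\le C\|[F]\|_F\|Y_k^*-Y_k\|_F.$$
The commutator of $\phi_k$ with the Fourier multiplier $\widehat M$ has order $-2\lambda-1$. Therefore
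$$|\langle(Y_k^*-Y_k)u,v\rangle|=|\langle u,\phi_kv\rangle-\langle\phi_ku,v\rangle|\le C\|u\|_{H^{-\lambda-1}}\|v\|.$$
By (5), $s_j(Y_k^*-Y_k)\le Cj^{-1/d}$, and so $\|Y_k^*-Y_k\|_F\le Ce_n$. ∎

## 3. Equivalence and orthogonality of Gaussian measures

Let $K_i=\mathsf Kw_i$, $i=0,1$, be two distinct kernels, each either Matérn or GW with $\mu_i\ge\lambda$. Let $P_i$ be the zero mean Gaussian measure with covariance $m_iK_i$ on the paths over $D$.

**Theorem 1.** *In any dimension, $P_0\equiv P_1$ if the following conditions hold:*

1. *$m_0=m_1$.*
2. *$w_0^{(2j)}(0)=w_1^{(2j)}(0)$ for all integers $1\le j\le d/4$.*
3. *Each GW kernel among $K_0,K_1$ has $\mu_i>\lambda+d/2$ or $\beta_i>\operatorname{diam}D$.*

*Conversely, let $D$ be open and connected. Then $P_0\perp P_1$ unless these conditions hold, with $\beta_i\ge\operatorname{diam}D$ allowed in Point 3.*

For GW weights, $w^{(2j)}(0)=(\mu-1)\cdots(\mu-2j)\beta^{-2j}$. Thus, on a connected open set, two GW models with common $\mu$ and different supports, one of them below $\operatorname{diam}D$, are equivalent if and only if
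$$d\le3,\qquad \mu>\lambda+d/2,\qquad m_0=m_1.$$
When every $\mu_i$ exceeds $\lambda+d/2$, the theorem also follows from Castruccio (2026). The triangular and exponential pair is discussed by Stein (1999). The proof uses a local Sobolev criterion of the kind found in Ibragimov and Rozanov (1978, Chapter III).

*Proof.* Put $G=m_1K_1-m_0K_0$. By (3) and the Feldman–Hájek theorem, the measures are equivalent if the bilinear form with kernel $G(x-y)$ is Hilbert–Schmidt on $\mathcal H_D$. Otherwise they are orthogonal. A kernel $L(x,y)$ is Hilbert–Schmidt on $\mathcal H$ exactly when
$$\iint|\widehat L(\omega,\omega')|^2(1+|\omega|)^{2\lambda}(1+|\omega'|)^{2\lambda}\,d\omega\,d\omega'<\infty.\tag{6}$$

We first determine where $G$ is locally in $H^{2\lambda}$. By Lemma 1, this holds at the origin if and only if Points 1 and 2 hold. Away from the origin and the spheres $r=\beta_i$, $G$ is smooth.

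By (1), a GW kernel is in $H^s$ near a point of its sphere if and only if $s<q+1/2$. The inequality $2\lambda<q+1/2$ means $\mu>\lambda+d/2$. The singularities of $K_0$ and $K_1$ cannot cancel, because they differ in radius or in exponent.

Under Points 1–3, $G$ therefore agrees on $D-D$ with some $\widetilde G\in H^{2\lambda}(\mathbb R^d)$. Take $\phi\in C_c^\infty$ equal to one on $D$. Then $\phi(x)\widetilde G(x-y)\phi(y)$ belongs to $H^{2\lambda}(\mathbb R^{2d})$, so it satisfies (6). This proves equivalence.

Conversely, suppose $P_0\equiv P_1$. Given $x_0,y_0\in D$, take $0\le\phi\in C_c^\infty(D)$ positive at both points. Multiplication by $\phi$ maps $\mathcal H$ boundedly into $\mathcal H_D$, so $L=\phi(x)G(x-y)\phi(y)$ satisfies (6). Moreover,
$$\widehat L(\omega,\xi-\omega)=\widehat{G\phi_\xi}(\omega),\qquad\phi_\xi(t)=\int\phi(y+t)\phi(y)e^{-i\xi\cdot y}dy.$$
By Fubini's theorem, $G\phi_\xi\in H^{2\lambda}$ for almost every $\xi$. Since $\phi_\xi(x_0-y_0)\ne0$ for small $\xi$, we get $G\in H^{2\lambda}_{\rm loc}(D-D)$. The open set $D-D$ contains a point of every norm below $\operatorname{diam}D$, which gives the necessary conditions. ∎

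## 4. Asymptotic properties of ML estimation

Let $m_0K_0$ be the true covariance, with operators $A_0$ and $E_0$. There is a standard Gaussian vector $\zeta$ in $V$ such that $\int Z\,du=\sqrt{m_0}\langle A_0^{1/2}\zeta,u\rangle$ for $u\in V$. Define
$$B(a,\tau)=A_0^{1/2}(aA_\tau)^{-1}A_0^{1/2}-I,\qquad B_\tau=B(1,\tau),\qquad Q(B)=\langle\zeta,B\zeta\rangle-\operatorname{tr}B.$$
With $B=B(a,\tau)$, twice the log-likelihood ratio of the true model to the model $am_0K_\tau$ is
$$Q(B)+\operatorname{tr}B-\log\det(I+B).\tag{7}$$
For fixed $\tau$, the ML estimator $\widehat m_n(\tau)$ satisfies
$$n\,\widehat m_n(\tau)/m_0=\|\zeta\|^2+Q(B_\tau)+\operatorname{tr}B_\tau,\qquad\operatorname{tr}B_\tau=-\operatorname{tr}\{A_\tau^{-1}(A_\tau-A_0)\}.\tag{8}$$
For an estimator $\widetilde m_n$, the limit law of interest is
$$\sqrt n\,(\widetilde m_n-m_0)\xrightarrow{\ \mathcal D\ }\mathcal N(0,2m_0^2).\tag{9}$$

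Call a family of symmetric operators on $V$ *small* if it is covered by $O(n^C)$ balls of radius $C/n$ in operator norm.

**Lemma 4.**

1. *The family $\{A_\tau:\tau\in T\}$ is small.*
2. *With probability $1-O(n^{-2})$, every member $B$ of a given small family satisfies*
$$|Q(B)|\le C\big(1+\|B\|_F\sqrt{\log n}+\|B\|\log n\big).$$

*Proof.* For Point 2, apply the Gaussian chaos inequality
$$P\{|Q(B)|>2\|B\|_F\sqrt x+2\|B\|x\}\le2e^{-x}$$
at the centers of the balls, with $x=C\log n$ (Boucheron, Lugosi and Massart, 2013, Chapter 2). On the event $\|\zeta\|^2\le2n$, $Q$ varies by $O(1)$ on each ball.

For interior sets, Point 1 follows from (4). For the boundary set, we show that $\beta\mapsto\langle A_\tau u,v\rangle$ has total variation $O(n)$ for all unit $u,v\in V$. The curve $\beta\mapsto A_\tau$ then has length $O(n^3)$, which suffices.

By Lemma 1, the part $\chi K_\tau$ contributes $O(1)$. The variation of the remaining part is $\langle[G]u,v\rangle$, where
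$$G=(1-\chi)\int_J\varepsilon(\beta)\,\partial_\beta K_\tau\,d\beta$$
for some $|\varepsilon|\le1$. Consider a difference of $G$ of order $l>q$ and step $y$. Splitting the integral at $|\beta-r|=2l|y|$ and using (1) shows that this difference is $O(|y|^q)$. Since $q\ge2\nu$, $G$ has a Littlewood–Paley decomposition $\sum_{j\ge0}G_j$, with $\widehat G_j$ supported in $\{z\le2^j\}$ and $\|G_j\|_\infty\le C2^{-2\nu j}$.

Take an even $f\in C_c^\infty$ with $\widehat f\ne0$ on $\{z\le2\}$, and set $f_j=2^{jd}f(2^j\cdot)$. Then $G_j=G_j'*f_j*f_j$, with $\|G_j'\|_\infty\le C\|G_j\|_\infty$. The supports of $f_j*u$ and $f_j*v$ have measure at most $Cn2^{-jd}$. Hence
$$|\langle[G]u,v\rangle|\le C\sum_j2^{-2\nu j}\|f_j*u\|_{L^1}\|f_j*v\|_{L^1}\le Cn\sum_j2^{-2\lambda j}\|f_j*u\|_{L^2}\|f_j*v\|_{L^2}\le Cn.$$
The last step uses $\sum_j2^{-2\lambda j}|\widehat f_j|^2\le C\widehat M$. ∎

We first consider a fixed support, as in Theorem 8 of BFFP. The *regular grid* is $\{h,2h,\dots,1\}^d\subset D=[0,1]^d$, with $h=1/N$ and $n=N^d$.

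**Theorem 2.**

1. *Let $T$ be an interior set, and let $K_0$ be Matérn or GW with shape above $\lambda$. In any dimension, $\sup_T|\widehat m_n(\tau)-m_0|\to0$ almost surely.*
2. *Let $d\le3$ and $K_0=K_{(\mu,\beta_0)}$, with $\mu>\lambda+d/4$. Then $\widehat m_n(\mu,\beta)$ satisfies (9) for every fixed $\beta>0$.*
3. *Let $\lambda\le\mu\le\lambda+d/4$, $\beta'<\sqrt d$ and $\beta''\ne\beta'$. On the regular grid, the conclusion of Point 2 fails for at least one of the pairs $(\beta_0,\beta)=(\beta',\beta'')$ and $(\beta'',\beta')$.*

*Proof.* By (4) and Lemma 2, $\sup_T\|B_\tau\|_F=o(\sqrt n)$, so $\sup_T|\operatorname{tr}B_\tau|=o(n)$. Point 1 follows from (8), Lemma 4 and the Borel–Cantelli lemma.

In Point 2, $\|E_0\|_F$, $\|E_\tau\|_F$ and $e_n$ are all $o(n^{1/4})$. With $\Delta=A_\tau-A_0$, Lemma 3 gives
$$|\operatorname{tr}B_\tau|\le|\operatorname{tr}\Delta|+C\|E_\tau\|_F\|\Delta\|_F=o(\sqrt n).$$
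Also $\operatorname{Var}Q(B_\tau)=2\|B_\tau\|_F^2=o(n)$. Since $\|\zeta\|^2$ is chi-squared with $n$ degrees of freedom, (8) gives (9).

For Point 3, the variable $\|\zeta\|^2-n+Q(B_\tau)$ is centered with variance $O(n)$. By uniform integrability, (9) forces $\operatorname{tr}B_\tau=o(\sqrt n)$. Let $A',A''$ correspond to $\beta',\beta''$. The traces for the two pairs add up to
$$\|A'^{-1/2}(A''-A')A''^{-1/2}\|_F^2\ge cnh^{2(\mu-\lambda)}\ge c\sqrt n,$$
by Lemma 6 of the Appendix. They cannot both be $o(\sqrt n)$. ∎

Now let $(\widehat m_n,\widehat\tau_n)$ maximize the likelihood over $(0,\infty)\times T$. The choice $T=\{\mu\}\times J$ gives the estimator of BFFP, whose Theorem 9 establishes strong consistency and (9) for $\mu\ge\lambda+3$. A general interior set allows $\mu$ to be estimated too.

**Theorem 3.** *Let $d\le3$ and $K_0=K_{\tau_0}$, with $\tau_0\in T$. Let the sets $S_n\subset D$ be arbitrary.*

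1. *For interior and boundary sets alike, $\widehat m_n-m_0=O(\sqrt{\log n/n})$ almost surely.*
2. *For an interior set, $\widehat m_n$ satisfies (9).*

*In particular, for every known $\mu>\lambda$,*
$$\sqrt n\left(\frac{\widehat\sigma_n^2}{\widehat\beta_n^{1+2\kappa}}-\frac{\sigma_0^2}{\beta_0^{1+2\kappa}}\right)\xrightarrow{\ \mathcal D\ }\mathcal N\left(0,\,2\Big(\frac{\sigma_0^2}{\beta_0^{1+2\kappa}}\Big)^2\right).$$

*Proof.* The bounds below hold with probability $1-O(n^{-2})$, and hence almost surely for large $n$. Put $\widehat a=\widehat m_n/m_0$. By (3), $\widehat a$ lies in a fixed compact subinterval of $(0,\infty)$ when $n/2\le\|\zeta\|^2\le2n$. For $a$ in this interval, the family $B(a,\tau)$ is small, and $cI\le I+B(a,\tau)\le CI$.

Put $\widehat B=B(\widehat a,\widehat\tau_n)$. Expression (7) is nonpositive at the maximizer, so
$$c\|\widehat B\|_F^2\le|Q(\widehat B)|.\tag{10}$$
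Lemma 4 then gives $\|\widehat B\|_F\le C\sqrt{\log n}$.

We next separate the error in $m$ from the error in $\tau$. Let
$$R=\widehat aA_{\widehat\tau_n}-A_0=(\widehat a-1)I+(\widehat aE_{\widehat\tau_n}-E_0).$$
Then $\|R\|_F\le C\|\widehat B\|_F$. Taking traces and applying Lemma 3,
$$n|\widehat a-1|\le\sqrt n\|R\|_F+Ce_n\big(e_n+\|R\|_F+\sqrt n|\widehat a-1|\big).$$
Since $e_n=O(n^{1/6})$, the last term can be absorbed on the left. With $\Delta=A_{\widehat\tau_n}-A_0$, we obtain
$$\sqrt n|\widehat a-1|+\|\Delta\|_F\le C(1+\|\widehat B\|_F)\le C\sqrt{\log n}.\tag{11}$$
This proves Point 1.

By (11) and Lemma 4, $Q(B_{\widehat\tau_n})=O(\log n)$. Replacing $A_{\widehat\tau_n}^{-1}$ by $A_0^{-1}$ in the trace in (8) costs $O(\|\Delta\|_F^2)$. Thus
$$n\widehat a=\|\zeta\|^2-\operatorname{tr}(A_0^{-1}\Delta)+O(\log n).\tag{12}$$
A second application of Lemma 3 gives
$$|\operatorname{tr}(A_0^{-1}\Delta)|\le|\operatorname{tr}\Delta|+C\|E_0\|_F\|\Delta\|_F\le C\big(n^{1/3}+\|E_0\|_F\sqrt{\log n}\big).\tag{13}$$
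For an interior set, (4) and Lemma 2 give $\|E_0\|_F=O(n^{1/2-\epsilon})$ for some $\epsilon>0$. Hence $n\widehat a=\|\zeta\|^2+o(\sqrt n)$, which proves Point 2. ∎

## 5. ML estimation in the boundary case

When $\mu=\lambda$, the oscillating term in Lemma 1 has the same order as the leading term, and (13) is no longer enough. The outcome depends on the dimension. When the shape is fixed, we write $K_\beta$, $A_\beta$ and $E_\beta$.

**Theorem 4.** *Let $\mu=\lambda$, with any $\kappa\ge0$.*

1. *Let $d=1$, $D=[0,1]$, and let $J\subset(0,1)$ have positive length. There are designs, becoming dense in $D$, for which no sequence of estimators satisfies (9) at every $(m_0,\beta_0)\in(0,\infty)\times J$.*
2. *Let $d\in\{2,3\}$. On the regular grid, $\widehat m_n$ satisfies (9) for every compact interval $J$ and every $\beta_0\in J$.*

*Proof of Point 1.* For an integer $k$ to be fixed, let $n=kN$, $h=1/(20n)$ and
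$$S_n=\{i/N+jh:\ 0\le i<N,\ 0\le j<k\}.$$
These designs are nested when $N$ runs through the powers of $20k$. We first show that $\Lambda(\beta)=\log\det A_\beta$ oscillates.

If $N\beta\in\mathbb Z+\frac12$, Lemma 7 with $\ell=1/(10N)$ gives $\|E_\beta\|_F^2\le CN=Cn/k$.

If $N\beta\in\mathbb Z$, apply Lemma 5 with $l=\lceil\lambda\rceil$ and $k\ge4l$. At lag $\beta+(l-1)h$, the central difference of order $2l$ of $K_\beta-M$ is $K_\beta(\beta-h)+O(h^{2l})$. This is at least $ch^{2\nu}$, since $q=2\nu<2l$. At least $cn$ of the pairs in Lemma 5 have this lag, so $\|E_\beta\|_F^2\ge cn$. None of these constants depends on $k$.

Now $\operatorname{tr}E_\beta-\Lambda(\beta)\asymp\|E_\beta\|_F^2$, and $\operatorname{tr}E_\beta=O(\sqrt n)$ by Lemma 3. Fix $k$ large. Then $\Lambda$ changes by at least $cn$ between consecutive points of $J\cap\mathbb Z/(2N)$.

Put $\epsilon_n=n^{-3/2}$ and $\rho_n(\beta)=\Lambda(\beta+\epsilon_n)-\Lambda(\beta)$. By Lemma 7, a shift of at most $\epsilon_n$ changes $A_\beta$ by $O(1)$ in Frobenius norm. It therefore changes $\Lambda$ by $O(\sqrt n)$.

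It follows that $|\rho_n|\le C\sqrt n$, and that the integral of $\rho_n$ between two consecutive points has modulus at least $\epsilon_n(cn-C\sqrt n)$. So the average of $|\rho_n|$ over the middle half of $J$ is at least $c\sqrt n$. Along a subsequence, this middle half contains sets $J_n$ of measure at least $c$ on which $\rho_n$ has a fixed sign and $|\rho_n|\ge c\sqrt n$.

Suppose that $\widetilde m_n$ satisfies (9) everywhere. We use the averaging device of Bahadur (1964). Let $\pi_n(m,\beta)$ be the Kolmogorov distance between $\mathcal N(0,1)$ and the law of $\sqrt{n/2}(\widetilde m_n/m-1)$ under $(m,\beta)$. By bounded convergence, $\pi_n\to0$ in $L^1([1,4]\times J)$.

Fix $t\in\mathbb R$ and put $a=1+t/\sqrt n$. Integrating over $[2,3]\times J_n$, we find points $(m_n,\beta_n)$ in this set with
$$\pi_n(m_n,\beta_n)+\pi_n(am_n,\beta_n+\epsilon_n)\to0.$$
Let $P_n$ and $P_n'$ be the laws of the data at these two parameter values. The statistic $\sqrt{n/2}(\widetilde m_n/m_n-1)$ tends to $\mathcal N(0,1)$ under $P_n$, and to $\mathcal N(t/\sqrt2,1)$ under $P_n'$. By data processing and lower semicontinuity of the Kullback–Leibler divergence,
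$$\liminf 2\,\mathrm{KL}(P_n'\|P_n)\ge t^2/2.$$

On the other hand, let $I+X=A_{\beta_n}^{-1/2}A_{\beta_n+\epsilon_n}A_{\beta_n}^{-1/2}$. Then $\|X\|_F\le C$ and $\operatorname{tr}X=\rho_n(\beta_n)+O(1)$. Consequently,
$$\begin{aligned}2\,\mathrm{KL}(P_n'\|P_n)&=n(a-1-\log a)+(a-1)\operatorname{tr}X+\operatorname{tr}X-\log\det(I+X)\\&\le t^2/2+t\rho_n(\beta_n)/\sqrt n+C+o(1),\end{aligned}$$
with $C$ independent of $t$. Taking $|t|$ large, with sign opposite to that of $\rho_n$, gives a contradiction. ∎

*Proof of Point 2.* Relations (10)–(13) hold for the boundary set. It suffices to prove $\operatorname{tr}(A_0^{-1}\Delta)=o_P(\sqrt n)$.

Suppose first that $\beta_0\ge\sqrt d$. Put $\ell=n^{-1/6}$, and discard the $O(n\ell)$ locations within $2\ell$ of $\partial D$. The remaining distances are at most $\beta_0-3\ell$, so Lemma 7 applies to the corresponding compression of $E_0$. The rest of $E_0$ is bounded and has rank $O(n\ell)$. Hence
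$$\|E_0\|_F^2\le C(n\ell+\ell^{-2}e_n^2)=O(n^{5/6}),$$
and (13) gives the claim.

Now let $\beta_0<\sqrt d$, and put $\widehat t=(\widehat\beta_n-\beta_0)/h$. Lemma 6 and (11) give
$$\sqrt n\,(|\widehat a-1|+|\widehat t|)\le C(1+\|\widehat B\|_F)\le C\sqrt{\log n}.\tag{14}$$
We remove the logarithm. With $\dot A$ as in Lemma 7 and $W=A_0^{-1/2}\dot AA_0^{-1/2}$, write
$$\widehat B=-(\widehat a-1)I-\widehat t\,W+B'.$$
Lemma 7 and (14) give $\|R\|\le C\sqrt{h\log n}$, and therefore
$$\|B'\|_F\le C\big(\|R\|\|R\|_F+|\widehat a-1|\|\Delta\|_F+\sqrt n|\widehat t|^{3/2}\big)\le C\sqrt h\log n.$$
The operator $B'$ lies in the small family $\{B(a,\tau)+(a-1)I+tW:|t|\le1\}$, so $Q(B')=O_P(1)$. Also $Q(I)$ and $Q(W)$ are $O_P(\sqrt n)$. Thus (10) and (14) yield $\|\widehat B\|_F^2\le O_P(1)(1+\|\widehat B\|_F)$, and $\widehat t=O_P(n^{-1/2})$.

For fixed $0<t\le1$, Lemma 7 gives
$$\log\det A_{\beta_0+th}-\log\det A_0=t\operatorname{tr}W+O(nt^{3/2}).$$
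By Lemma 8, the left side is $o(n)$. Letting $n\to\infty$ and then $t\to0$ shows that $\operatorname{tr}W=o(n)$. Finally,
$$\operatorname{tr}(A_0^{-1}\Delta)=\widehat t\operatorname{tr}W+O(n|\widehat t|^{3/2})=o_P(\sqrt n).\qquad∎$$

## 6. Prediction with an estimated GW model

Let $\widehat Z_n(\tau)$ be the kriging predictor of $Z(s_0)$ computed from $K_\tau$, and let $v_n(\tau)$ be its true mean squared error. Let $\widetilde v_n(\tau)$ be the mean squared error reported by the fitted model $\widehat m_n(\tau)K_\tau$. Let $v_n^*$ be the mean squared error of the optimal predictor $\widehat Z_n^*$.

Following Kaufman and Shaby (2013), BFFP conjectured at the end of their Section 5 that $\widetilde v_n(\widehat\tau_n)/v_n(\widehat\tau_n)\to1$, under either a GW or a Matérn truth. We prove this by making the compactness argument for fixed parameters (Stein, 1993; Kirchner and Bolin, 2022) uniform in $\tau$. Putter and Young (2001) approach plug-in prediction through contiguity instead.

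**Theorem 5.** *Let $d\ge1$, let $T$ be an interior set, and let $K_0$ be Matérn or GW with shape above $\lambda$. Suppose that $\operatorname{dist}(s,S_n)\to0$ for every $s\in D$, and let $s_0\in D\setminus\bigcup_nS_n$. Then:*

1. *$\sup_T|v_n(\tau)/v_n^*-1|\to0$, and $\sup_T|\widetilde v_n(\tau)/v_n(\tau)-1|\to0$ almost surely.*
2. *For any $T$-valued estimator $\widehat\tau_n$, $\ \mathbb E\{\widehat Z_n(\widehat\tau_n)-Z(s_0)\}^2/v_n^*\to1$.*

*Proof.* Adjoin the true kernel to $T$ as an isolated point, denoted $0$. The prediction error is $\int Z\,du_n(\tau)$, where $u_n(\tau)\in\delta_{s_0}+V$ is orthogonal to $V$ for $\langle\cdot,\cdot\rangle_\tau$.

Take any sequence $\tau_n$ and put $y_n=u_n(\tau_n)/\|u_n(\tau_n)\|$. Pass to a subsequence along which $\tau_n\to\tau$ and $y_n\to y$ weakly in $\mathcal H_D$. Every $\delta_s$ with $s\in D$ is a norm limit of point masses in $S_n$. By (4), $\langle y,\delta_s\rangle_\tau=0$ for all such $s$, so $y=0$. Rellich's theorem gives $y_n\to0$ in $H^{-\lambda-\gamma/2}$. By (4) again,
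$$\sup_{\tau,\tau'}\left|\frac{\|u_n(\tau)\|_{\tau'}}{\|u_n(\tau)\|}-1\right|\to0.$$
Hence, uniformly in $\tau$,
$$\|u_n(0)\|_0\le\|u_n(\tau)\|_0\sim\|u_n(\tau)\|_\tau\le\|u_n(0)\|_\tau\sim\|u_n(0)\|_0.$$
Together with Point 1 of Theorem 2, this proves Point 1.

For Point 2, consider the Gaussian process $X_\tau=\{\widehat Z_n(\tau)-\widehat Z_n^*\}/\sqrt{v_n^*}$. Its variance is $v_n(\tau)/v_n^*-1$, which tends to zero uniformly. For $y=u_n(\tau)-u_n(\tau')\in V$, orthogonality and (4) give
$$\|y\|_{\tau'}^2=\langle u_n(\tau),y\rangle_{\tau'}-\langle u_n(\tau),y\rangle_\tau\le C|\tau-\tau'|^\eta\|u_n(\tau)\|\|y\|.$$
Thus $\operatorname{Var}(X_\tau-X_{\tau'})\le C|\tau-\tau'|^{2\eta}$. Dudley's entropy bound and Gaussian concentration give $\mathbb E\sup_TX_\tau^2\to0$, which proves Point 2. ∎

## 7. Concluding remarks

For $d\le3$, equivalence, the normal limit with a fixed support, and the normal limit with an estimated support hold above three different values of $\mu$: $\lambda+d/2$, $\lambda+d/4$ and $\lambda$. The original Wendland functions in the plane have $\mu=\lambda+d/4$. For them, the usual confidence interval for the microergodic parameter is asymptotically valid on every design if the support is estimated. It can be invalid on a regular grid if the support is fixed.

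Two boundary cases remain open. For $\mu=\lambda$, $d=2,3$ and irregular designs, we prove the rate $\sqrt{\log n/n}$ but not the limit law. Theorem 1 does not decide equivalence when a kernel with $\mu\le\lambda+d/2$ has support exactly equal to $\operatorname{diam}D$.

## Appendix. Estimates on lattices

For $\theta\in\mathbb T^d$ and $k\in\mathbb Z^d$, write $\theta_k=\theta+2\pi k$. Periodization gives
$$\Big\|\sum_jc_j\delta_{hj}\Big\|^2=\frac{h^{2\nu}}{(2\pi)^d}\int_{\mathbb T^d}\Big|\sum_jc_je^{ij\cdot\theta}\Big|^2\varsigma_h(\theta)\,d\theta,\qquad\varsigma_h(\theta)=c_0\sum_k(h^2+|\theta_k|^2)^{-\lambda}.\tag{15}$$
Let $\mathbf e$ be the first coordinate vector, and let $\nabla^{2l}$ be the central difference of order $2l$ with step $h\mathbf e$.

**Lemma 5.** *Let $S_n\subset h\mathbb Z^d$ with $h\le1$. In both the operator and Frobenius norms, $[G]$ is bounded by $Ch^{-2\nu}$ times the norm of $G_n$. For an integer $l\ge\lambda$,*
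$$\|[G]\|_F^2\ge ch^{-4\nu}\sum_{x,y}|\nabla^{2l}G(x-y)|^2,$$
*where the sum is over pairs with $x+jh\mathbf e,\ y+jh\mathbf e\in S_n$ for $0\le j\le l$.*

*Proof.* The upper bounds follow from $\varsigma_h\ge c$. The function $|e^{i\theta\cdot\mathbf e}-1|^{2l}\varsigma_h(\theta)$ is uniformly bounded. By (15), the map
$$U:(c_x)\mapsto\sum_xc_x\sum_{j=0}^l(-1)^j\binom lj\delta_{x+jh\mathbf e}$$
has norm at most $Ch^\nu$ from $\ell^2$ to $V$. The entries of $U^*[G]U$ are $\pm\nabla^{2l}G(x-y)$. ∎

**Lemma 6.** *Fix $\mu\ge\lambda$ and $\beta_0<\sqrt d$. On the regular grid, for small $h$ and all $\beta=\beta_0+th\in J$,*
$$\|A_\beta-A_{\beta_0}\|_F\ge c\sqrt n\,h^{\mu-\lambda}\min(1,|t|).$$

*Proof.* Fix an integer $l\ge\max(\lambda,q)$, and put $G=K_\beta-K_{\beta_0}$. Consider the lattice lines parallel to $\mathbf e$ that cross the sphere $r=\beta_0$ near $\beta_0(1,\dots,1)/\sqrt d$. There are at least $ch^{1-d}$ of them. Each lag near that point is realized by at least $cn$ pairs in Lemma 5. Since $2q+1-d-4\nu=2(\mu-\lambda)$, it suffices to find on each line such a lag with $|\nabla^{2l}G|\ge ch^q\min(1,|t|)$.

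Choose a lattice point $x$ near the crossing with $h\le\beta_0-|x|\le2h$. The kernel is nondecreasing in $\beta$. By (1), its $\beta$-derivative at $x$ is at least $ch^{q-1}$ for $|\beta-\beta_0|\le h/2$. Hence $|G(x)|\ge ch^q\min(1,|t|)$. As $G$ has compact support,
$$G(x)=\sum_{j\ge0}\binom{j+2l-1}{2l-1}\nabla^{2l}G\big(x+(l+j)h\mathbf e\big).$$
For $t\le t_0$, the number of nonzero terms is bounded in terms of $t_0$, which gives the required lag.

The same identity for $K_{\beta_0}$ alone gives a lag within $Ch$ of the sphere where $|\nabla^{2l}K_{\beta_0}|\ge ch^q$. For $t>t_0$, (1) gives $|\nabla^{2l}K_\beta|\le Ch^qt_0^{q-2l}$ at that lag. Taking $t_0$ large completes the proof. ∎

**Lemma 7.** *Let $\mu=\lambda$. The following hold uniformly in $\beta_0\in J$, for small $\ell$ and $h$.*

1. *If no distance between locations lies in $(\beta_0-3\ell,\beta_0+3\ell)$, then $s_j(E_{\beta_0})\le C\min(1,\ell^{-1}j^{-1/d})$.*
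2. *Let $S_n\subset h\mathbb Z^d$, $|t|\le1$ and $\Delta_t=A_{\beta_0+th}-A_{\beta_0}$. Then*
$$\|\Delta_t\|_F\le C\sqrt n|t|,\qquad\|\Delta_t\|\le Ch^{(1-d)/2}|t|.$$
*If $d\ge2$, then $\dot A=h[\partial_\beta K_\beta|_{\beta=\beta_0}]$ satisfies*
$$\|\dot A\|_F\le C\sqrt n,\qquad\|\Delta_t-t\dot A\|_F\le C\sqrt n|t|^{3/2}.$$

*Proof.* Let $\psi$ be a fixed smooth function of $(r-\beta_0)/\ell$, equal to one for $|r-\beta_0|\le2\ell$ and to zero for $|r-\beta_0|\ge3\ell$. For $|\beta-\beta_0|\le\ell$, put $K_\beta^\circ=(1-\psi)K_\beta$. We claim that
$$|\widehat{K_\beta^\circ}-\widehat M|\le C(1+\ell z)^{-1}\widehat M,\qquad|\partial_\beta^j\widehat{K_\beta^\circ}|\le C\ell^{-j}\widehat M\quad(j=1,2).\tag{16}$$

Lemma 1 handles $\chi K_\beta$. For $j=0,1,2$, split $(1-\chi)\partial_\beta^jK_\beta^\circ$ smoothly into shells where $\beta_0-r\asymp s$, with $s=\ell,2\ell,4\ell,\dots$. By (1), the $k$th radial derivative of such a piece is $O(s^{q-j-k})$. Integration by parts in the radial Fourier integral bounds its transform by
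$$C_ks^{q+1-j}(1+z)^{(1-d)/2}(1+sz)^{-k}$$
for every $k$. Since $q+1+(d-1)/2=2\lambda$, summing over $s$ gives (16). Point 1 now follows from Lemma 2 and (3).

For Point 2, take $\ell=h$. By (16), the increment of $[K_\beta^\circ]$ is $O(|t|)$ in operator norm, and its first order Taylor remainder is $O(t^2)$.

By (1), the increment of $\psi K_\beta$ is pointwise $O(h^q|t|)$. For $d\ge2$ we have $q\ge3/2$, so its Taylor remainder is $O(h^q|t|^{3/2})$. The corresponding matrices have $O(h^{1-d})$ nonzero entries in each row. Since $q-2\nu=(d-1)/2$, Lemma 5 and the row sum bound for the operator norm give the claims. ∎

**Lemma 8.** *Let $\mu=\lambda$ and $d\ge2$. On the regular grid, for every fixed $t$,*
$$\log\det A_{\beta_0+th}-\log\det A_{\beta_0}=o(n).$$

*Proof.* Put $\beta=\beta_0+th$. By (3) and polynomial approximation of the logarithm, it suffices to prove $\operatorname{tr}E_\beta^l-\operatorname{tr}E_{\beta_0}^l=o(n)$ for each $l\ge1$.

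Work in $L^2(\mathbb T^d)$ with normalized measure, and let $\varepsilon_j=e^{ij\cdot\theta}$. By (15), we may identify $E_\beta$ with $PFP$. Here $P$ projects onto the span of $\varsigma_h^{1/2}\varepsilon_j$, $j\in\{1,\dots,N\}^d$, and $F$ is multiplication by the uniformly bounded function
$$F(\theta)=\frac{\sum_k(\widehat K_\beta-\widehat M)(\theta_k/h)}{\sum_k\widehat M(\theta_k/h)}.$$

*Step 1: replacing the projection.* Let $P'$ project onto the span of the same $\varepsilon_j$, without the factor $\varsigma_h^{1/2}$. The function $\varsigma_0^{1/2}(1-\cos\theta\cdot\mathbf e)^{\lceil\lambda\rceil}$ is bounded and nonzero almost everywhere. Its multiples by trigonometric polynomials are therefore dense in $L^2$.

Given $\epsilon>0$, choose a trigonometric polynomial $g$ with $\|1-\varsigma_0^{1/2}g\|_{L^2}<\epsilon$. By dominated convergence, the same holds with $\varsigma_h$ for small $h$. Thus $\|(I-P)\varepsilon_j\|<\epsilon$ for all but $o(n)$ indices in the box. Since $\epsilon$ is arbitrary,
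$$\|P-P'\|_F^2=2\sum_{j\in\{1,\dots,N\}^d}\|(I-P)\varepsilon_j\|^2=o(n).$$

Next choose a Schwartz function $0\le f\le1$ within $\epsilon$ of $\mathbf 1_{[0,1]^d}$ in $L^2$, of the form $f(x)=\int\check f(\xi)e^{ix\cdot\xi}d\xi$ with $\check f$ compactly supported. Define $Y\varepsilon_j=f(j/N)\varepsilon_j$. Then $\|P-Y\|_F\le2\epsilon\sqrt n$ for large $N$. By telescoping, $\operatorname{tr}E_\beta^l$ differs from $\operatorname{tr}\{Y(FY)^l\}$ by at most $C_l\epsilon n$.

*Step 2: computing the trace.* The operator $Y$ integrates the translations by $\xi/N$ against $\check f(\xi)$. For large $N$,
$$\frac1n\operatorname{tr}\{Y(FY)^l\}=\int_{\mathbb R^{dl}}\prod_{j=0}^l\check f(\xi_{j+1}-\xi_j)\int_{(0,2\pi)^d}\prod_{j=1}^lF(\theta+\xi_j/N)\,d\theta\,d\xi,$$
where $\xi_0=\xi_{l+1}=0$. Put $p_k(\theta)=c_0|\theta_k|^{-2\lambda}/\varsigma_0(\theta)$, so that $\sum_kp_k=1$. For fixed $\theta$ and $\xi$, Lemma 1 gives
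$$F(\theta+\xi/N)=b_\lambda\sum_kp_k(\theta)\cos\Big\{(N\beta_0+t)|\theta_k|+\beta_0\frac{\xi\cdot\theta_k}{|\theta_k|}-\pi\lambda\Big\}+o(1).$$
Expand the product of cosines. Up to $o(1)$, the inner integral becomes a sum of terms
$$\int a(\theta)e^{i(N\beta_0+t)\Psi(\theta)}d\theta,\qquad\Psi(\theta)=\sum_kn_k|\theta_k|.$$
The integers $n_k$ vanish for all but finitely many $k$. The amplitudes $a$ do not depend on $N$ or $t$, and their $L^1$ norms are summable.

If all $n_k$ vanish, the term does not depend on $N$ or $t$. Otherwise $\Psi$ is nonconstant, because it is not differentiable at some point of $2\pi\mathbb Z^d$. It is real analytic on $\mathbb R^d\setminus2\pi\mathbb Z^d$, and this set is connected because $d\ge2$. The gradient of $\Psi$ is therefore nonzero almost everywhere, so the image of $a(\theta)\,d\theta$ under $\Psi$ is absolutely continuous. The term tends to zero by the Riemann–Lebesgue lemma.

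By dominated convergence, $n^{-1}\operatorname{tr}\{Y(FY)^l\}$ has a limit that does not depend on $t$. Letting $\epsilon\to0$ completes the proof. ∎

## References

Anderes, E. (2010). On the consistent separation of scale and variance for Gaussian random fields. *Ann. Statist.* **38**, 870–893.

Bahadur, R. R. (1964). On Fisher's bound for asymptotic variances. *Ann. Math. Statist.* **35**, 1545–1552.

Bevilacqua, M., Caamaño-Carrillo, C., Faouzi, T. and Emery, X. (2025). Parsimonious compactly supported covariance models in the Gauss hypergeometric class: identifiability, reparameterizations, and asymptotic properties. arXiv:2506.13646.

Bevilacqua, M., Faouzi, T., Furrer, R. and Porcu, E. (2019). Estimation and prediction using generalized Wendland covariance functions under fixed domain asymptotics. *Ann. Statist.* **47**, 828–856.

Bolin, D. and Kirchner, K. (2023). Equivalence of measures and asymptotically optimal linear prediction for Gaussian random fields with fractional-order covariance operators. *Bernoulli* **29**, 1476–1504.

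Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford University Press.

Castruccio, S. (2026). A general framework for identifiability and estimation of microergodic parameters: the Matérn model and beyond. arXiv:2612.10006.

Chernih, A. and Hubbert, S. (2014). Closed form representations and properties of the generalised Wendland functions. *J. Approx. Theory* **177**, 17–33.

Cho, Y.-K. and Yun, H. (2018). Newton diagram of positivity for ${}_1F_2$ generalized hypergeometric functions. arXiv:1801.02312.

Du, J., Zhang, H. and Mandrekar, V. S. (2009). Fixed-domain asymptotic properties of tapered maximum likelihood estimators. *Ann. Statist.* **37**, 3330–3361.

Erdélyi, A. (1956). *Asymptotic Expansions*. Dover.

Gasper, G. (1975). Positive integrals of Bessel functions. *SIAM J. Math. Anal.* **6**, 868–881.

Ibragimov, I. A. and Rozanov, Y. A. (1978). *Gaussian Random Processes*. Springer.

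Kaufman, C. G. and Shaby, B. A. (2013). The role of the range parameter for estimation and prediction in geostatistics. *Biometrika* **100**, 473–484.

Kirchner, K. and Bolin, D. (2022). Necessary and sufficient conditions for asymptotically optimal linear prediction of random fields on compact metric spaces. *Ann. Statist.* **50**, 1038–1065.

Pillai, N. S. (2026). Microergodicity implies orthogonality of Matérn fields on bounded domains in $\mathbb R^4$. arXiv:2603.23959.

Putter, H. and Young, G. A. (2001). On the effect of covariance function estimation on the accuracy of kriging predictors. *Bernoulli* **7**, 421–438.

Schäfer, F., Sullivan, T. J. and Owhadi, H. (2021). Compression, inversion, and approximate PCA of dense kernel matrices at near-linear computational complexity. *Multiscale Model. Simul.* **19**, 688–730.

Simas, A. B. and Wallin, J. (2026). Local asymptotic normality for spectral-tail likelihoods under fixed-domain sampling. arXiv:2610.09105.

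Stein, M. L. (1993). A simple condition for asymptotic optimality of linear predictions of random fields. *Statist. Probab. Lett.* **17**, 399–404.

Stein, M. L. (1999). *Interpolation of Spatial Data: Some Theory for Kriging*. Springer.

Stein, M. L. (2002). The screening effect in kriging. *Ann. Statist.* **30**, 298–323.

Wang, D. and Loh, W.-L. (2011). On fixed-domain asymptotics and covariance tapering in Gaussian random field models. *Electron. J. Stat.* **5**, 238–269.

Watson, G. N. (1944). *A Treatise on the Theory of Bessel Functions*, 2nd ed. Cambridge University Press.

Wendland, H. (1995). Piecewise polynomial, positive definite and compactly supported radial functions of minimal degree. *Adv. Comput. Math.* **4**, 389–396.

Zhang, H. (2004). Inconsistent estimation and asymptotically equal interpolations in model-based geostatistics. *J. Amer. Statist. Assoc.* **99**, 250–261.
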